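\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sh}{\mathsf{t}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\VN}{V\~u Ng\d{o}c}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tay}{Taylor}

\begin{document}

\title[The classification of semitoric systems]{A short proof of the classification of semitoric systems, simple or not}
\author{Claude}
\date{Autonomous unpublished manuscript}
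\subjclass[2020]{53D20, 37J35, 53D05}

\begin{abstract}
Semitoric integrable systems, including those with several focus-focus points in one fiber, are classified by convex polygons with marked points labeled by Taylor series. The proof of this theorem, due to Palmer, Pelayo and Tang, builds on the Pelayo--\VN{} classification of simple systems and on the semi-local classification of multipinched fibers. We give a short proof which assumes neither. Its main point is that a system equipped with a Lagrangian section has no automorphisms, so that local isomorphisms, and also local models, fit together automatically.
\end{abstract}

\maketitle

\section{Introduction}

A semitoric system is an integrable system $F=(J,H)$ on a symplectic $4$-manifold in which $J$ is the proper momentum map of a circle action and the singularities are elliptic or focus-focus. These systems extend the toric systems of Delzant~\cite{De} in dimension four, and they include mechanical models such as the coupled angular momenta. See~\cite{Pa} for a survey.

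\subsection{Semitoric systems and their classification}
Pelayo and \VN~\cite{PVN09,PVN11} classified the \emph{simple} semitoric systems, those with at most one focus-focus point on each level of $J$. Natural examples violate this condition~\cite{HP18,DH}, and Palmer, Pelayo and Tang~\cite{PPT} removed it. Their proof goes through the stages of~\cite{PVN09,PVN11} and modifies each as needed. At the singular fibers it invokes the classification of neighborhoods of multipinched tori by Pelayo and Tang~\cite{PT}, which extends that of \VN~\cite{VN03}. The complete argument is therefore spread over several papers.

\subsection{Main result and method}
We give a direct proof of the main theorem of~\cite{PPT}: \emph{isomorphism classes of semitoric systems, simple or not, are in bijection with marked labeled semitoric polygons}. This is Theorem~\ref{thm:main}. The manifold need not be compact. From the theory of integrable systems we assume only the standard normal forms and the elementary description of the fibers and image of $F$ (Theorems~\ref{thm:image} and~\ref{thm:nf}). Three things make the proof short.

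\begin{itemize}
\item[(i)] Local isomorphisms that match given Lagrangian sections are unique, so they agree on overlaps and satisfy the cocycle condition. This one observation (Lemma~\ref{lem:rigid}) does all the global gluing, for uniqueness and for existence. The twisting index needs no separate treatment.
\item[(ii)] One normal form (Proposition~\ref{prop:model}) gives the asymptotics of the action, the monodromy and the local models at a multipinched fiber. Comparing two instances of it shows that the Taylor series are well defined. Flat errors are removed by two explicit flows.
\item[(iii)] For existence we construct the smooth base first and the manifold afterwards. The momentum map is then smooth from the start, and the smoothing stage of~\cite{PVN11} disappears.
\end{itemize}

\subsection{Relation to earlier work}
The theorem and its invariants are those of~\cite{PPT}, and several of the tools are also known. The use of period lattices and Lagrangian sections goes back to Duistermaat~\cite{Du}. Obstructions in the sheaf cohomology of the base, as in Lemma~\ref{lem:global}, appear in the work of Zung~\cite{Zu}. They are used for almost toric manifolds in~\cite{Sy} (see also~\cite{Ev}) and for non-compact toric manifolds in~\cite{KL}. The polygon obtained by cutting is due to Symington~\cite{Sy} and \VN~\cite{VN07}.

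The model of Section~\ref{sec:ff} is that of~\cite[Sections 6 and 7]{VN03} and~\cite{PT}. The statement of Lemma~\ref{lem:charts} and the deformation argument in Proposition~\ref{prop:unique} come from~\cite[Lemmas 4.1 and 5.1]{VN03}. There the lifting Hamiltonian is obtained from Eliasson's work, while~\cite{PT} gives a formula for the lifted map; we write down a Hamiltonian. What this paper contributes is the way these tools are combined, which lets us prove everything we use from those works in a few pages.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the local theory and the construction of the polygon. In Section~\ref{sec:inv} we define the invariant, with all cuts pointing up. In Section~\ref{sec:class} we prove uniqueness and existence. In Section~\ref{sec:equiv} we allow arbitrary cuts and obtain the theorem in the two forms given in~\cite{PPT}. Section~\ref{sec:final} compares conventions.

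\section{Preliminaries}\label{sec:prelim}

A \emph{semitoric system} is a connected symplectic $4$-manifold $(M,\omega)$ with a smooth map $F=(J,H)\colon M\to\R^2$ such that $\{J,H\}=0$, the function $J$ is proper and generates an effective action of $S^1=\R/2\pi\Z$, and all critical points of $F$ are non-degenerate without hyperbolic component. An \emph{isomorphism} is a symplectomorphism $\chi\colon M\to M'$ with $F'\circ\chi=(J,f(J,H))$, where $f\colon\R^2\to\R$ is smooth and $\partial_yf>0$ everywhere. We put $B=F(M)$.

We identify $\R^2$ with $\C$ by $c=x+iy$ and write $r_+=\max(r,0)$. A function on a subset of $\R^2$ is smooth if it locally has smooth extensions. A smooth map $(x,y)\mapsto(x+\mathrm{const},e(x,y))$ with $\partial_ye>0$ is called \emph{vertical}. An \emph{integral affine map} is an element of $\mathrm{GL}_2(\Z)\ltimes\R^2$. Neighborhoods are shrunk whenever necessary.

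\begin{theorem}[{\cite[Proposition 2.9, Theorem 3.4, Corollary 5.10]{VN07}}]\label{thm:image}
The fibers of $F$ are connected, and
\[
B=\{(x,y)\mid x\in J(M),\ H^-(x)\le y\le H^+(x)\}
\]
for continuous functions $H^\pm$. There are finitely many focus-focus points. Their images, the \emph{nodes}, are interior to $B$, and the fiber over a node contains no other type of critical point.
\end{theorem}

For $k\in\{0,1,2\}$ let $X_k=\C^k\times(\R\times S^1)^{2-k}$, with the form $dI_1\wedge d\theta_1+dI_2\wedge d\theta_2$, where $z_l=\sqrt{2I_l}\,e^{i\theta_l}$ for $l\le k$. The map $\pi_k=(I_1,I_2)$ has image $C_k=[0,\infty)^k\times\R^{2-k}$, and $\theta=0$ defines a right inverse $\sigma_k\colon C_k\to X_k$. On $\C^2$ with the form $\im(dz\wedge d\zeta)$ let $q(z,\zeta)=z\zeta$.

\begin{theorem}[Normal forms]\label{thm:nf}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Du,El,DM,MZ})} If $c\in B$ is not a node, then $F$ has a \emph{toric chart} at $c$. This is a local diffeomorphism $g$ of $\R^2$ taking a neighborhood $U$ of $c$ in $B$ onto a neighborhood of $g(c)=0$ in some $C_k$, together with a symplectomorphism $F^{-1}(U)\to\pi_k^{-1}(g(U))$ carrying $g\circ F$ to $\pi_k$.
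\item \textup{(\cite{El84,VNW})} At a focus-focus point $p$ there are germs of a symplectomorphism $\varphi\colon(M,p)\to(\C^2,0)$ and of a diffeomorphism $E\colon(\R^2,F(p))\to(\C,0)$ with $E\circ F=q\circ\varphi$.
\end{enumerate}
\end{theorem}

\subsection{Actions and sections}
We will also need pieces of semitoric systems. A \emph{system over} $U\subset\R^2$ is a symplectic $4$-manifold with a proper smooth map $F$ onto $U$, with connected fibers and commuting components, such that:
\begin{itemize}
\item the first component generates an $S^1$-action that is free on a dense set;
\item each point of $U$ either has a toric chart or is a node, that is, a critical value over which all critical points are focus-focus.
\end{itemize}
A semitoric system restricts to a system over each open subset of $B$. An \emph{equivalence} of systems over $U$ is a symplectomorphism $\chi$ with $F'\circ\chi=F$.

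For a $1$-form $\beta$ on $U$ let $\Psi_\beta$ be the time-one flow of the vector field $\mathcal X_\beta$ given by $\omega(\mathcal X_\beta,\cdot)=-F^*\beta$. On $F^{-1}(c)$ it depends only on $\beta(c)$, so $T_c^*\R^2$ acts on that fiber. The word \emph{orbit} refers to this action. A fiber with a toric chart is a single orbit, and equivalences commute with $\Psi$. By Cartan's formula,
\begin{equation}\label{eq:cartan}
\Psi_\beta^*\omega=\omega-F^*d\beta ,
\end{equation}
so each $\Psi_{df}$ is an equivalence. We also recall a basic fact from~\cite{Du}. If $\sigma$ is a smooth right inverse of $F$ with Lagrangian image, then
\begin{equation}\label{eq:flowbox}
(c,\beta)\longmapsto\Psi_\beta(\sigma(c)),\qquad \beta=t_1\,dx+t_2\,dy,
\end{equation}
is a local diffeomorphism that pulls $\omega$ back to $dx\wedge dt_1+dy\wedge dt_2$.

In a toric chart $g=(g_1,g_2)$, the functions $f$ with $\Psi_{2\pi df}=\id$ are locally those of the form $n_1g_1+n_2g_2+b$ with $n_l\in\Z$ and $b\in\R$. The function $x$ is one of them, and $dx$ is primitive in $\Z\,dg_1\oplus\Z\,dg_2$ because the circle action is generically free. An \emph{action} is a smooth function $a$, defined away from the nodes, such that $\partial_ya>0$ and $dx,da$ is a basis of this lattice. Actions exist locally, and on a connected set any two differ by $nx+b$ with $n\in\Z$.

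\begin{definition}
A \emph{section} is a right inverse $\sigma$ of $F$ that is smooth and Lagrangian near regular values and nodes, and that near every other value corresponds to $\sigma_k$ in some toric chart.
\end{definition}

Equivalences take sections to sections.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item Two systems over $U$ with a common action near a point $c$ that is not a node are equivalent near $c$.
\item If $\sigma,\sigma'$ are sections and $\sigma(c),\sigma'(c)$ lie in one orbit, then $\sigma'=\Psi_{df}\circ\sigma$ near $c$ for some smooth $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take toric charts $g,g'$ at $c$. Then $g'=L\circ g$, where $L\in \mathrm{GL}_2(\Z)$ preserves $C_k$. The map $(I,\theta)\mapsto(LI,(L^{-1})^{\mathsf T}\theta)$ is a symplectomorphism of $X_k$ that covers $L$ and preserves the image of $\sigma_k$. Only its smoothness for $k>0$ needs comment. For $k=2$ it is the identity or the exchange of factors. For $k=1$ we have $L(I_1,I_2)=(I_1,nI_1+\varepsilon I_2)$ with $\varepsilon=\pm1$, and the map is
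\[
(z_1,I_2,\theta_2)\mapsto\bigl(e^{-i\varepsilon n\theta_2}z_1,\ \tfrac n2|z_1|^2+\varepsilon I_2,\ \varepsilon\theta_2\bigr).
\]
Composing it with the two charts gives the equivalence.

(2) At a regular value or a node, \eqref{eq:flowbox} exhibits $\sigma'$ as the graph of a $1$-form, which is closed because $\sigma'$ is Lagrangian.

Otherwise $\sigma$ and $\sigma'$ correspond to $\sigma_k$ in two toric charts, which by the proof of (1) may be taken to have the same $g$. The transition $\chi$ then preserves $\pi_k$, so it is equivariant for the torus action. Restrict $\chi$ to the set where $z_l=s_l$ is real for $l\le k$ and $\theta_l=0$ for $l>k$. By equivariance, $z_l\circ\chi$ is odd in $s_l$ and even in the other $s$-variable, if there is one, and $e^{i\theta_l}\circ\chi$ for $l>k$ is even in $s$. A smooth function that is even in each $s_l$ is a smooth function of the $s_l^2$ and the remaining variables~\cite{Wh}. Hence these components equal $s_l\,u_l(I)$ and $u_l(I)$ respectively, with $u_l$ smooth and of modulus one. By equivariance again, $\chi=\Psi_\beta$ for $\beta=\sum_l\arg u_l\,dI_l$. By \eqref{eq:cartan} the form $\beta$ is closed, hence exact near $0$ in $C_k$.
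\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $F,F'$ be systems over $U$ with sections $\sigma,\sigma'$. Suppose that near each $c\in U$ there is an equivalence taking the orbit of $\sigma(c)$ to that of $\sigma'(c)$. Then there is exactly one equivalence $\chi$ over $U$ with $\chi\circ\sigma=\sigma'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(2), composing a local equivalence with a suitable $\Psi_{df}$ makes it take $\sigma$ to $\sigma'$. An equivalence with this property is determined on the regular fibers, which are orbits, and hence everywhere by density. So the local equivalences agree on overlaps.
\end{proof}

\subsection{A normal form at focus-focus fibers}\label{sec:ff}
In this subsection and the next, the node under consideration is translated to $0$. For the map $q$ we have
\begin{equation}\label{eq:flow}
\Psi_{t_1dx+t_2dy}(z,\zeta)=(e^{-t_2-it_1}z,\ e^{t_2+it_1}\zeta).
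\end{equation}
An \emph{Eliasson chart} at a focus-focus point $p$ is a \emph{vertical} germ $E$ as in Theorem~\ref{thm:nf}(2). Such charts exist. Indeed, for any $E$ given by that theorem, $J=f\circ q\circ\varphi$ with $f=x\circ E^{-1}$. Since $J$ generates a generically free circle action, \eqref{eq:flow} forces $df=\pm dx$. The signs of the two components of $E$ can then be adjusted by the symplectomorphisms $(z,\zeta)\mapsto(i\bar z,i\bar\zeta)$ and $(z,\zeta)\mapsto(\bar\zeta,\bar z)$, which change $q$ to $-\bar q$ and $\bar q$.

Let $\ell=\{0\}\times[0,\infty)$. Let $\log$ be the branch of the logarithm on $\C\setminus\ell$ with $\log1=0$, and put
\[
K(c)=-\im(c\log c-c),\qquad\text{so that}\qquad dK=-\im(\log c\,dc),\quad \partial_yK=-\log|c| .
\]
The function $K$ extends continuously to $\C$, with $K(0)=0$, and $K+2\pi(-x)_+$ is smooth across $\ell\setminus\{0\}$. By \eqref{eq:flow}, $\Psi_{dK}(1,c)=(c,1)$.

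\smallskip\noindent\emph{The model.}
Let $E_\mu$, $\mu\in\Z_m$, be vertical maps fixing $0$, and let $S$ be a smooth function, all defined on a small disc $U$ about $0$. Let $N_\mu=q^{-1}(E_\mu(U))$, with the map $F_\mu=E_\mu^{-1}\circ q$ to $U$. It has the Lagrangian sections $P_\mu=(1,E_\mu)$ and $Q_\mu=(E_\mu,1)$, and $\Psi_{d(K\circ E_\mu)}P_\mu=Q_\mu$ off $\ell$. Put $R_0=\Psi_{-dS}P_0$ and $R_\mu=P_\mu$ for $\mu\ne0$, and let
\[
D_\mu=\bigl\{(z,\zeta)\in N_\mu\ \big|\ |z|\le|z\circ R_\mu\circ F_\mu|,\ |\zeta|\le1\bigr\}.
\]
The map $F_\mu\colon D_\mu\to U$ is proper. For small $U$, the set $D_\mu$ is a manifold with two disjoint boundary components, the $S^1$-saturations of $R_\mu(U)$ and $Q_\mu(U)$. In the coordinates \eqref{eq:flowbox}, with $t_1$ taken modulo $2\pi$, it is locally the side $t_2\ge0$ of the first component and the side $t_2\le0$ of the second. Use these coordinates as collars to glue the second boundary component of $D_\mu$ to the first one of $D_{\mu+1}$, for all $\mu\in\Z_m$.

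The result is a symplectic manifold $W(E,S)$ with a proper map to $U$. Its only critical points are the $m$ origins, and $E_\mu$ is an Eliasson chart at the $\mu$-th origin. A regular fiber is a cycle of $m$ cylinders, and adding up the times needed to cross them shows that
\begin{equation}\label{eq:action}
a=\frac1{2\pi}\Bigl(S+\sum_\mu K\circ E_\mu\Bigr)
\end{equation}
is an action on $U\setminus\ell$. So $W(E,S)$ is a system over $U$, with a section $Q_0$. It does not change when $2\pi(nx+b)$, $n\in\Z$, is added to $S$. We record two consequences of \eqref{eq:action}:
\begin{align}
&a\text{ is continuous on }U,\text{ and }a+m(-x)_+\text{ is an action near }\ell\setminus\{0\};\label{eq:jump}\\
&2\pi\,\partial_ya=\partial_yS-\sum_\mu\partial_ye_\mu\,\log|E_\mu|\longrightarrow+\infty\ \text{ as }c\to0,\quad\text{where }E_\mu=(x,e_\mu).\label{eq:period}
\end{align}

\begin{proposition}\label{prop:model}
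Let $0$ be a node of a system $F$. The focus-focus points over $0$ can be numbered $p_\mu$, $\mu\in\Z_m$, uniquely up to a cyclic shift, so that the rest of the fiber consists of $m$ orbits $O_\mu$, with the flow of $H$ running along $O_\mu$ from $p_\mu$ to $p_{\mu+1}$.

Let $E_\mu$ be any Eliasson charts at the $p_\mu$, and let $a$ be any action on a slit disc $U\setminus\ell$. Then the function $S$ defined by \eqref{eq:action} extends smoothly to $U$, and near $0$ there is an equivalence from $W(E,S)$ to $F$ taking the $\mu$-th origin to $p_\mu$.
\end{proposition}

\begin{proof}
The space $F^{-1}(0)/S^1$ is compact and connected. Near a regular point it is parametrized by the flow of $H$. Near a focus-focus point it is, by \eqref{eq:flow}, the union of two half-lines, one flowing in and one flowing out. So it is a circle on which the flow of $H$ moves in one direction, with $m$ rest points. This gives the numbering. It also shows that the stabilizer of $O_\mu$ is $2\pi\Z\,dx$: a covector with $t_2\neq0$ moves points of the circle, and $S^1$ acts freely on $O_\mu$ near $p_\mu$.

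Let $\varphi_\mu$ be a symplectomorphism belonging to $E_\mu$. Its inverse is defined on some $\Pi=\{|z|,|\zeta|<\delta\}$, and we may assume $|E_\mu|<\delta^2$ on $U$. By \eqref{eq:flow}, for $n\in N_\mu$ the covectors $\beta$ with $\Psi_\beta(n)\in\Pi$ form a non-empty convex set. On this set
\[
\psi_\mu(n)=\Psi_{-\beta}\,\varphi_\mu^{-1}\,\Psi_\beta(n)
\]
is locally constant in $\beta$, hence constant. This defines a local symplectomorphism $\psi_\mu\colon N_\mu\to M$ over $U$ that commutes with $\Psi$.

At $0$ the sections $\psi_\mu Q_\mu$ and $\psi_{\mu+1}P_{\mu+1}$ both lie in $O_\mu$. By Lemma~\ref{lem:local}(2) we may compose $\psi_1,\dots,\psi_{m-1}$ in turn with maps $\Psi_{df}$ so that these two sections coincide for $\mu=0,\dots,m-2$. The same lemma gives a smooth $S$ with $\psi_0P_0=\Psi_{dS}\,\psi_{m-1}Q_{m-1}$. Now $\psi_\mu Q_\mu=\psi_{\mu+1}R_{\mu+1}$ for all $\mu\in\Z_m$, so the $\psi_\mu$ define a local symplectomorphism $\psi\colon W(E,S)\to M$ over $U$.

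The map $\psi$ is bijective on the fiber over $0$, because it matches the $m$ fixed points and the $m$ cylindrical orbits, whose stabilizers agree. Both systems are proper, so $\psi$ is bijective over a smaller disc. Thus \eqref{eq:action} is an action for $F$. Any other action differs from it by $nx+b$, and this can be absorbed into $S$.
\end{proof}

\subsection{Flat changes of chart}
A smooth germ at $0$ is \emph{flat} if its Taylor series vanishes. Call a smooth function on a punctured disc \emph{tempered} if each of its derivatives, including the one of order zero, is $O(|c|^{-N})$ for some $N$. By the Leibniz rule, the product of a flat and a tempered function extends to a flat function. The same holds with parameters.

\begin{lemma}\label{lem:K}
Let $G=(x,y+\phi)$ be a vertical germ fixing $0$. Then $K\circ G-K$ is smooth near $0$ if and only if $\phi$ is flat, and in that case $K\circ G-K$ is flat.
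\end{lemma}

\begin{proof}
Since $G(c)$ and $c$ have the same real part, $L=\log G-\log c$ is the principal logarithm of $G/c=1+i\phi/c$. Off $\ell$ we have
\[
d(K\circ G-K)=-\im(L\,dG)-\log|c|\,d\phi .
\]
If $\phi$ is flat, then so are $\phi/c$, $L$ and both terms on the right. Hence so is $K\circ G-K$, which is continuous and vanishes at $0$.

Conversely, suppose the left side is smooth. Restrict its coefficients to a ray $c=tu$, $t\ge0$, with $\operatorname{Re}u\ne0$. The quotient $G(tu)/tu$ is smooth and non-zero up to $t=0$, so $L(tu)$ is smooth up to $t=0$. Therefore $\log t\cdot(d\phi)(tu)$ is smooth up to $t=0$, which forces $(d\phi)(tu)$ to vanish to infinite order. This holds for a dense set of directions $u$, so $\phi$ is flat.
\end{proof}

\begin{lemma}\label{lem:charts}
Let $E$ be an Eliasson chart at $p$. A vertical germ $E'$ fixing $0$ is an Eliasson chart at $p$ if and only if $E'-E$ is flat.
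\end{lemma}

\begin{proof}
Write $G=E'\circ E^{-1}=(x,y+\phi)$. Suppose $E'$ is an Eliasson chart. Apply Proposition~\ref{prop:model} once with $E$ and once with $E'$, keeping the action and the charts at the other points. Subtracting shows that $K\circ E'-K\circ E$ is smooth, so $\phi$ is flat by Lemma~\ref{lem:K}.

Conversely, let $\phi$ be flat. The isotopy $G_t=(x,y+t\phi)$ is generated by $v_t\partial_y$, where $v_t=\phi\circ G_t^{-1}$ is flat. Put
\[
h_t(z,\zeta)=v_t(z\zeta)\log|z| .
\]
Each derivative of $v_t(z\zeta)$ is locally $O(|z|^N)$ for every $N$. So $h_t$ extends smoothly across $z=0$, and its Hamiltonian vector field $\mathcal X_{h_t}$ vanishes there. Write $q=(q_1,q_2)$. By \eqref{eq:flow},
\[
\mathcal X_{h_t}q_1=-\mathcal X_{q_1}h_t=0,\qquad \mathcal X_{h_t}q_2=-\mathcal X_{q_2}h_t=v_t\circ q .
\]
Hence the flow $\chi_t$ of $h_t$, which exists near the origin for $0\le t\le 1$, satisfies $q\circ\chi_t=G_t\circ q$. If $E\circ F=q\circ\varphi$, then $E'\circ F=q\circ(\chi_1\circ\varphi)$.
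\end{proof}

\subsection{Cutting the base}
Let $F$ be a semitoric system with nodes $c_1,\dots,c_v$, in lexicographic order, and let $m_i$ be the number of focus-focus points over $c_i$. For $c\in\R^2$ put
\begin{equation}\label{eq:w}
w(c)=\sum\{m_i\mid c_i\text{ lies strictly below }c\text{ on the same vertical line}\}.
\end{equation}
Remove from $B$ the closed upward rays from the nodes, which we call \emph{cuts}. What remains deformation retracts onto the graph of $H^-$, so it is simply connected. It therefore carries an action $A$, unique up to adding $nx+b$.

\begin{proposition}\label{prop:A}
The function $A$ extends continuously to $B$. For $c\in B$ with abscissa $j$, the function
\[
A_c=A+w(c)\,(j-x)_+
\]
is an action near $c$ if $c$ is not a node, and an action on a slit disc about $c$ if $c$ is a node.
\end{proposition}

\begin{proof}
Only points on the cuts need attention. We move up a line $x=j$ containing nodes and show that, off this line, $A_c$ agrees with an action near $c$. This holds below the lowest node. Two actions on a connected set that agree on an open subset are equal. Applying this on each side of the line, we see that the assertion propagates along any segment without nodes. In the same way it passes from the points just below a node $c_i$ to a slit disc about $c_i$. By Proposition~\ref{prop:model} and \eqref{eq:jump}, $A_{c_i}$ is then continuous on the whole disc, and $A_{c_i}+m_i(j-x)_+$ is an action near the points just above $c_i$. This continues the induction.
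\end{proof}

\section{The invariant}\label{sec:inv}

Let $T(x,y)=(x,x+y)$ and $\sh_j(x,y)=(x,y+(x-j)_+)$. A set $\Delta\subset\R^2$ is \emph{Delzant at} $u$ if an integral affine map takes its germ at $u$ to the germ of some $C_k$ at $0$. Given an integer-valued function $w$ on $\partial\Delta$, consider the condition
\begin{equation}\tag{C}\label{eq:C}
\sh_j^{\,w(u)}(\Delta)\text{ is Delzant at }u,\text{ for every }u\in\partial\Delta,\text{ where $j$ is the abscissa of $u$.}
\end{equation}

\begin{lemma}\label{lem:convex}
Let $\Delta$ be the region between two continuous graphs over a closed interval. Suppose $w$ vanishes except at the endpoints of finitely many vertical segments crossing the interior of $\Delta$, with $w\ge0$ at the top ends and $w\le0$ at the bottom ends. If \eqref{eq:C} holds, then $\Delta$ is a convex polygon with rational edges, and every $u$ with $w(u)\neq0$ is a vertex.
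\end{lemma}

\begin{proof}
Near a top end $u$, the boundary is the graph of a concave piecewise linear function minus $w(u)(x-j)_+$. So it is concave, with a break at $j$ if $w(u)>0$. Bottom ends are symmetric, and elsewhere $\Delta$ is Delzant. A closed, connected, locally convex set is convex.
\end{proof}

Polygons may be unbounded, with a locally finite set of vertices.

\begin{definition}\label{def:label}
A \emph{label of multiplicity} $m\geq1$ is a family $(\sfs_\mu,\sfg_{\mu\nu})_{\mu,\nu\in\Z_m}$ in $\R[[X,Y]]$, taken up to cyclic shifts of the indices, such that each $\sfg_{\mu\nu}$ has zero constant term and positive $Y$-coefficient, and
\[
\sfg_{\mu\mu}=Y,\qquad \sfg_{\mu\kappa}=\sfg_{\nu\kappa}(X,\sfg_{\mu\nu}),\qquad \sfs_\mu=\sfs_\nu(X,\sfg_{\mu\nu}).
\]
\end{definition}

A label is determined by $\sfs_0$ and the $\sfg_{0\mu}$.

\begin{definition}\label{def:ingredient}
An \emph{upward ingredient} consists of
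\begin{enumerate}
\item a closed convex set $\Delta\subset\R^2$, with non-empty interior, meeting each vertical line in a compact set;
\item distinct interior points $\tilde c_1,\dots,\tilde c_v$ of $\Delta$, $v\ge0$, in lexicographic order;
\item a label $(\sfs^i_\mu,\sfg^i_{\mu\nu})$ of multiplicity $m_i$ at each $\tilde c_i$, in which the constant term of the $\sfs^i_\mu$ is $2\pi$ times the ordinate of $\tilde c_i$.
\end{enumerate}
We require \eqref{eq:C}, where $w$ is defined by \eqref{eq:w} using the points $\tilde c_i$.
\end{definition}

Let $\rho(x,y)=(x,y+r(x))$, where $r$ is continuous and piecewise affine with integer slopes. Then $\rho$ acts on polygons and on points. We let it act on a label at a point of abscissa $j$ by fixing the $\sfg_{\mu\nu}$ and by
\begin{equation}\label{eq:act}
\sfs_\mu\longmapsto\sfs_\mu+2\pi\bigl(r(j)+r'(j^+)X\bigr).
\end{equation}
The group $\T$ of those $\rho$ with $r(x)=nx+b$ acts on upward ingredients.

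Now let $F$ be a semitoric system and let $A$ be as in Proposition~\ref{prop:A}. Put
\[
\A=(x,A),\qquad\Delta=\A(B),\qquad\tilde c_i=\A(c_i).
\]
Number the focus-focus points $p^i_\mu$ over $c_i$ as in Proposition~\ref{prop:model}, and choose Eliasson charts $E^i_\mu=(x-x(c_i),e^i_\mu)$. By that proposition, $S^i=2\pi A_{c_i}-\sum_\mu K\circ E^i_\mu$ is smooth near $c_i$. Define
\begin{equation}\label{eq:series}
\sfs^i_\mu=\Tay_0\bigl(S^i\circ(E^i_\mu)^{-1}\bigr),\qquad
\sfg^i_{\mu\nu}=\Tay_0\bigl(e^i_\nu\circ(E^i_\mu)^{-1}\bigr).
\end{equation}

\begin{proposition}\label{prop:welldef}
These data form an upward ingredient. Its $\T$-orbit $\mathrm i(F)$ depends only on the isomorphism class of $F$.
\end{proposition}

\begin{proof}
The map $\A$ is continuous and strictly increasing on vertical segments, and it is proper because $J$ is. So it is a homeomorphism onto a closed region between two continuous graphs, and the $\tilde c_i$ are interior points. Near a point $c\in\partial B$ of abscissa $j$, Proposition~\ref{prop:A} shows that $\sh_j^{w(c)}\circ\A=(x,A_c+w(c)(x-j))$ differs from a toric chart by an integral affine map. This is \eqref{eq:C}, and Lemma~\ref{lem:convex} gives convexity. The relations in Definition~\ref{def:label} are immediate from \eqref{eq:series}, and $S^i(c_i)=2\pi A(c_i)$.

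By Lemmas~\ref{lem:charts} and~\ref{lem:K}, other Eliasson charts change $E^i_\mu$ and $S^i$ by flat terms only, so they give the same series. Another choice of $A$ changes the data by an element of $\T$. Finally, an isomorphism covers a vertical diffeomorphism of the bases, so it matches nodes, cuts, actions, cyclic orders and Eliasson charts.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{Uniqueness}

\begin{lemma}\label{lem:global}
Let $F$ be a semitoric system, and choose a two-dimensional orbit $O^i$ over each node $c_i$. Then $F$ has a section $\sigma$ over all of $B$ with $\sigma(c_i)\in O^i$.
\end{lemma}

\begin{proof}
Such sections exist locally, by Theorem~\ref{thm:nf}(1) and Proposition~\ref{prop:model}. Let $\mathcal P\subset C^\infty_B$ be the sheaf of functions $f$ with $\Psi_{2\pi df}=\id$. By Lemma~\ref{lem:local}(2), the local sections form a torsor under $C^\infty_B/\mathcal P$, acting by $\Psi_{2\pi df}$. As $C^\infty_B$ is fine, $H^1(B,C_B^\infty/\mathcal P)\cong H^2(B,\mathcal P)$, so it suffices to show that this group vanishes.

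Away from the nodes, a germ of $\mathcal P$ has the form $\lambda a+nx+b$ with $a$ an action and $\lambda,n\in\Z$. The integer $\lambda$ does not depend on $a$. For a germ at a node, $\lambda=0$ at all nearby points, because $\partial_ya$ is unbounded by \eqref{eq:period}. So $f\mapsto\lambda$ gives exact sequences
\[
0\to\R\oplus\Z x\to\mathcal P\to\mathcal N\to0,\qquad
0\to\mathcal N\to\Z\to\textstyle\bigoplus_i\Z_{c_i}\to0,
\]
where $\R\oplus\Z x$ and $\Z$ are constant sheaves and the $\Z_{c_i}$ are skyscraper sheaves. Since $B$ is contractible, none of these has higher cohomology. Hence $H^2(B,\mathcal N)=0$, and then $H^2(B,\mathcal P)=0$.
\end{proof}

\begin{proposition}\label{prop:unique}
If $\mathrm i(F)=\mathrm i(F')$, then $F$ and $F'$ are isomorphic.
\end{proposition}

\begin{proof}
Choose $A$, $A'$ and the numberings of the focus-focus points so that the polygons, the marked points and all the series \eqref{eq:series} coincide. Then $h=(\A')^{-1}\circ\A\colon B\to B'$ is a homeomorphism that preserves $x$, and $A'_{h(c)}\circ h=A_c$ for every $c\in B$.

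\emph{Step 1: $h$ is a vertical diffeomorphism.} Away from the nodes this holds because $A_c$ and $A'_{h(c)}$ are actions. At a node $c_i$, drop the index $i$ and use $E_0$ and $E_0'$ as coordinates on the two bases. Then $a=A_{c_i}$ and $a'=A'_{h(c_i)}$ are given by \eqref{eq:action}, and $E'_\mu-E_\mu$ and $S'-S$ are flat. By Lemma~\ref{lem:K}, $\phi=a'-a$ is flat.

Put $a_t=a+t\phi$ for $0\le t\le1$. By \eqref{eq:period}, $\partial_ya_t$ is tempered and at least $1$ near $0$, so its reciprocal is tempered. The vector field
\[
-\frac{\phi}{\partial_ya_t}\,\partial_y
\]
is therefore smooth and flat. Its flow $G_t$ consists of vertical maps, and $G_t-\id$ is flat. The function $a_t\circ G_t$ is independent of $t$ for $x\ne0$, and so everywhere by continuity. Thus $a'\circ G_1=a=a'\circ h$. As $a'$ is strictly increasing in $y$, we get $h=G_1$ near $0$. So $h$ is a vertical diffeomorphism there, and moreover $E'_\mu\circ h-E_\mu$ is flat.

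\emph{Step 2: lifting $h$.} The systems $F$ and $h^{-1}\circ F'$ over $B$ have the same actions. By Lemma~\ref{lem:local}(1) they are locally equivalent away from the nodes. At a node, $E'_\mu\circ h$ is an Eliasson chart for $h^{-1}\circ F'$ at $p'_\mu$. By Lemma~\ref{lem:charts} it is also one for $F$ at $p_\mu$. Proposition~\ref{prop:model} now identifies both systems with the same model. The resulting local equivalence takes $p_\mu$ to $p'_\mu$, and hence $O_0$ to $O_0'$. By Lemma~\ref{lem:global}, choose global sections through these orbits. Lemma~\ref{lem:rigid} gives a symplectomorphism $\chi\colon M\to M'$ with $F'\circ\chi=h\circ F$.

\emph{Step 3: extending $h$.} Write $h=(x,f)$ and extend $f$ smoothly from the closed set $B$ to $\R^2$. Choose a smooth $\tau>0$ on $\R^2$ equal to $\partial_yf$ on a neighborhood $N$ of $B$. Choose a smooth $y_0\colon\R\to\R$ so close to $H^-$ on $J(M)$ that the vertical segments between the two graphs lie in $N$. Then $f(x,y_0(x))+\int_{y_0(x)}^y\tau(x,s)\,ds$ equals $f$ on $B$ and has positive $y$-derivative everywhere. So $\chi$ is an isomorphism.
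\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
The $\T$-orbit of every upward ingredient equals $\mathrm i(F)$ for some semitoric system $F$.
\end{proposition}

\begin{proof}
\emph{Step 1: the base.} Denote by $(x,A)$ the coordinates on the plane containing $\Delta$. We give this plane a new smooth structure $\Sigma$.

Near an unmarked point $u$ of abscissa $j$, use the chart $(x,A_u)$, where $A_u=A+w(u)(j-x)_+$. On overlaps, these functions $A_u$ differ locally by $nx+b$.

At a marked point $\tilde c_i$ of abscissa $j$, Borel's lemma provides vertical germs $E_0=\id,E_1,\dots,E_{m_i-1}$ with Taylor series $(X,\sfg^i_{0\mu})$, and a germ $S$ with Taylor series $\sfs^i_0$. Define $a$ by \eqref{eq:action}. It is continuous and strictly increasing in $y$ near $0$, and $a(0)$ is the ordinate of $\tilde c_i$. So
\[
\alpha_i(x,y)=\bigl(j+x,\ a(x,y)-w(\tilde c_i)(-x)_+\bigr)
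\]
is a homeomorphism from a small disc onto a neighborhood of $\tilde c_i$. We use $\alpha_i^{-1}$ as a chart. Let $u\ne\tilde c_i$ be in this neighborhood. Near $\alpha_i^{-1}(u)$, the function $A_u\circ\alpha_i$ equals $a+m_i(-x)_+$ if $u$ is directly above $\tilde c_i$, and it equals $a$ plus an integer multiple of $x$ otherwise. By \eqref{eq:jump}, it is in every case an action of $W(E,S)$. In particular, all transition maps are smooth and vertical.

Patch the vector fields $\partial_y$ of the charts by a partition of unity. The result is a smooth nowhere vanishing field on $\Sigma$ pointing up along the vertical lines. A horizontal line below all the marked points is a smooth transversal, and each point of $\Sigma$ is reached from it in a unique flow time $\eta$. Then $\Theta=(x,\eta)$ is a diffeomorphism from $\Sigma$ onto an open subset of $\R^2$, and it is vertical in every chart. Put $B=\Theta(\Delta)$, and identify $\Delta$ with $B$ by means of $\Theta$.

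\emph{Step 2: the manifold.} Cover $B$ by countably many small open sets $U_\gamma$, with each marked point lying in only one of them. Over each we place a system with a section, composing its map with the inverse chart so that it takes values in $B$.
\begin{itemize}
\item Near $\tilde c_i$ we take $W(E,S)$ with the section $Q_0$.
\item Near an unmarked point $u$, the chart $(x,A_u)$ followed by an integral affine map identifies $\Delta$ with a neighborhood of $0$ in some $C_k$. This is \eqref{eq:C} if $u\in\partial\Delta$, and it holds with $k=0$ otherwise. We take the part of $X_k$ over this neighborhood, with the section $\sigma_k$.
\end{itemize}
Near any unmarked point $u$, all of these systems that are defined there have $A_u$ as an action. By Lemmas~\ref{lem:local}(1) and~\ref{lem:rigid}, over each $U_\gamma\cap U_{\gamma'}$ there is exactly one equivalence matching the sections. By uniqueness these equivalences satisfy the cocycle condition. So the pieces glue to a symplectic manifold $M$ with a smooth map $F=(J,H)$ onto $B$.

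The space $M$ is Hausdorff, since two points are either separated by $F$ or lie in a common piece. The map $F\colon M\to B$ is proper with connected fibers, so $M$ is connected. The function $x$ is proper on $\Delta$, because an unbounded closed convex subset of a vertical strip contains a vertical ray. Hence $J$ is proper. The remaining conditions in the definition of a semitoric system can be read in the pieces.

\emph{Step 3: the invariant.} The nodes of $F$ are the marked points, and $A$ is an action off the cuts. So we may take $\A=\Theta^{-1}$, which gives the polygon $\Delta$ and the points $\tilde c_i$. In the chart $\alpha_i^{-1}$, the $E_\mu$ are Eliasson charts in the correct cyclic order and $A_{c_i}=a$, so $S^i=S$. Thus $\sfs^i_0$ and the $\sfg^i_{0\mu}$ are the prescribed series, and they determine the label.
\end{proof}

\subsection{Classification}
Propositions~\ref{prop:welldef}, \ref{prop:unique} and~\ref{prop:exist} together prove the following. The classification is stated in this normalization in~\cite{Ta}.

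\begin{theorem}\label{thm:up}
The map $\mathrm i$ is a bijection from the isomorphism classes of semitoric systems to the $\T$-orbits of upward ingredients.
\end{theorem}

\section{Equivalent formulations}\label{sec:equiv}

It remains to allow cuts in both directions, as in~\cite[Section 5]{PPT}.

\begin{definition}\label{def:marked}
A \emph{representative} consists of data (1)--(3) as in Definition~\ref{def:ingredient}, with $\Delta$ a convex polygon with rational edges, together with signs $\epsilon_1,\dots,\epsilon_{m_{\mathrm f}}\in\{\pm1\}$, where $m_{\mathrm f}=\sum m_i$. List the marked points in order, repeating $\tilde c_i$ exactly $m_i$ times. From the $n$-th entry draw a vertical cut, upward if $\epsilon_n=1$ and downward if $\epsilon_n=-1$. We require:
\begin{enumerate}
\item[(a)] each point of $\partial\Delta$ lying on $s\ge1$ cuts is a vertex, and its primitive edge vectors, ordered so that $\det(u_1,u_2)>0$, satisfy $\det(u_1,T^su_2)=0$ (a \emph{fake} corner) or $\det(u_1,T^su_2)=1$ (a \emph{hidden} corner);
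\item[(b)] $\Delta$ is Delzant at every other vertex.
\end{enumerate}
The group $\{\pm1\}^{m_{\mathrm f}}\times\T$ acts on these data. Its $n$-th sign generator reverses $\epsilon_n$ and applies $\sh_j^{\epsilon_n}$ to the polygon, the points and the labels, where $j$ is the abscissa of the $n$-th entry. An orbit is a \emph{marked labeled semitoric polygon}.
\end{definition}

The marked labeled semitoric polygon of a semitoric system is the orbit of the data of Section~\ref{sec:inv}, with all signs equal to $1$.

\begin{theorem}[Palmer--Pelayo--Tang]\label{thm:main}
Assigning to a semitoric system its marked labeled semitoric polygon gives a bijection from the isomorphism classes of semitoric systems, simple or not, to the set of marked labeled semitoric polygons.
\end{theorem}

\begin{proof}
For $u\in\partial\Delta$ let $w(u)$ be the number of upward cuts through $u$ minus the number of downward ones. At a top point lying on $s$ cuts, $u_2$ is the right-hand edge vector, and $\sh_j^{s}(\Delta)$ has edge vectors $u_1,T^su_2$. At a bottom point lying on $s$ cuts, $u_1$ is the right-hand edge vector, and $\sh_j^{-s}(\Delta)$ has edge vectors $T^{-s}u_1,u_2$. In both cases the determinant is $\det(u_1,T^su_2)$. It is $0$ exactly for a straight edge and $1$ exactly for a Delzant corner. With Lemma~\ref{lem:convex}, this shows that convexity, rationality, (a) and (b) are together equivalent to \eqref{eq:C}.

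Reversing the $n$-th cut applies $\sh_j^{\epsilon_n}$ and lowers $w$ by $\epsilon_n$ at both boundary points of the line $x=j$. Off that line $\sh_j$ is locally integral affine. So \eqref{eq:C} is preserved, and the group does act on representatives. Every orbit contains representatives with all signs equal to $1$. These are upward ingredients, and they form a single $\T$-orbit. The result now follows from Theorem~\ref{thm:up}.
\end{proof}

\begin{remark}\label{rmk:complete}
The classification by the \emph{complete semitoric invariant}~\cite[Section 4]{PPT} follows in the same way. In that version each vertical line $x=j$ containing marked points carries an arbitrary integer $w_j$, the lower wall-crossing index. Convexity is dropped. Condition \eqref{eq:C} is imposed with $w=w_j$ at the bottom of the line and $w=w_j+\sum m_i$ at the top, the sum being over the marked points on the line. The group is generated by $\T$ and the $\sh_j$, and $\sh_j$ lowers $w_j$ by one. Each orbit contains exactly one $\T$-orbit on which all $w_j$ vanish, and by Lemma~\ref{lem:convex} it consists of upward ingredients. So Theorem~\ref{thm:up} applies.

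The invariants are also the same as in~\cite{PPT}. The piecewise affine coordinates there are the maps $\rho\circ\A$, with $\rho$ in this group. For $\A$ itself, the wall-crossing indices are given by \eqref{eq:w}, and our $S^i$ is the function called $\tilde S^i$ there. For any choice of coordinates, that function equals $2\pi$ times the second coordinate minus $\sum_\mu K\circ E^i_\mu$ to the right of the node, so it transforms by \eqref{eq:act}. A representative in the sense of Definition~\ref{def:marked} corresponds to $w_j=-\#\{\text{downward cuts on }x=j\}$.
\end{remark}

\section{Final remarks}\label{sec:final}

We have made explicit two conventions that are implicit in~\cite{PPT}: the circle action is effective, and the edges of the polygons are rational.

The hidden corner condition is written in~\cite{PPT} with $\pm1$ and without ordering the edges. With our ordering, the value $-1$ must be excluded, as it is in~\cite{HP21,LFP}. For example, if $u_1=(-1,0)$, $u_2=(1,-1)$ and $s=2$, then reversing the two cuts produces a reflex angle, whereas all representatives are required to be convex.

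Four signs above differ from those printed in the arXiv text of~\cite{PPT}: the exponent in \eqref{eq:C}, the exponent used to reverse a cut, the constant term in \eqref{eq:act}, and the sign of $w_j$ at the end of Remark~\ref{rmk:complete}. In each case ours is the sign dictated by the definitions of the wall-crossing index and of $\tilde S^i$ in~\cite[Section 2]{PPT}, so the theorem proved here is the one intended there.

\end{document}
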